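\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\Li}{\mathbb L}
\newcommand{\hf}{\widehat{HF}}
\DeclareMathOperator{\tb}{tb}

\begin{document}
\title{A note on lens space surgeries and the Thurston--Bennequin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lisca and Stipsicz used Heegaard Floer theory to show that a positive
integral lens space surgery slope of a knot is an upper bound for its
Thurston--Bennequin invariant. We deduce this from a parity count, with no
Floer homology or gauge theory. The same count proves the version for
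$L$--spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By work of Eliashberg and Gromov \cite{El1,El2,Gr}, Legendrian surgery in
the standard contact 3--sphere $(S^3,\xi_{st})$ always yields a tight contact
structure. A knot with large Thurston--Bennequin invariant therefore puts
tight structures on many of its Dehn surgeries, and one may ask whether a
particularly simple surgery forces the invariant to be small.

Write $S^3_n(K)$ for the oriented 3--manifold given by $n$--surgery on a
knot $K\subset S^3$, and count $S^3$ among the lens spaces. The paper
\cite{LS} of Lisca and Stipsicz contains several independent results. This
note is about its principal application of the contact Ozsv\'ath--Szab\'o
invariants, which is the following.

\begin{thm}[{\cite[Theorem~1.3]{LS}}]\label{t:lens}
If $n$ is a positive integer and $S^3_n(K)$ is a lens space, then
$\tb(L)\le n$ for every Legendrian knot $L\subset(S^3,\xi_{st})$ in the
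smooth isotopy class of $K$.
\end{thm}

Our proof runs as follows. If the bound failed, the lens space would arise
from a Legendrian surgery whose trace has $b_2^+=1$. The parity of $b_2^+$
can be read off from the homotopy class of the 2--plane field on the
boundary. The usual surgeries on a chain of unknots have $b_2^+=0$, and they
already produce as many tight structures as a lens space can carry. There is
no room for an odd one.

The argument of \cite{LS} also covers $L$--spaces, and so does the parity
count.

\begin{thm}[\cite{LS}]\label{t:L}
Theorem~\ref{t:lens} remains true if $S^3_n(K)$ is only assumed to be an
$L$--space.
\end{thm}

Here Floer homology is part of the hypothesis and cannot be avoided, but all
we do with it is compare two degrees modulo $2$.

Let us compare this with the other proofs we know. In \cite{LS} an
overtwisted disk is constructed in a contact $(+1)$--surgery, and the surgery
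exact triangle is used to show that the same contact structure has nonzero
invariant. Plamenevskaya \cite[Section~3]{Pl} applies the exact triangle
directly to Legendrian surgeries between lens spaces. A second route joins
Bennequin's inequality \cite{Be} to the stronger bound $2g(K)-1\le n$, proved
with monopole Floer homology in \cite{KMOS}. A third, taken by Lidman and
Sivek in the proof of \cite[Proposition~1.4]{LiSi}, starts as we do and then
quotes the theorem that \emph{every} Stein filling of a lens space has
$b_2^+=0$. That theorem has been proved by Seiberg--Witten theory \cite{Li},
by Heegaard Floer theory (for all $L$--spaces) \cite{OSgenus}, and by adding
planar open books, symplectic caps and holomorphic spheres to the
classification of tight structures \cite{Et,Sc}.

The simplification offered here is that no such theorem is needed. The trace
of a knot surgery has $b_2=1$, so its $b_2^+$ is determined by its parity,
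and parity is a matter of algebraic topology. Beyond the standard properties
of Legendrian surgery, the only contact topology in our proof of
Theorem~\ref{t:lens} is the Giroux--Honda upper bound for the number of
tight structures on a lens space. This bound is proved by cutting along
surfaces, and involves neither knot surgeries nor fillings.

\begin{rem}
The ingredients are not new. The parity we use is essentially the mod $2$
invariant $\delta$ of Lidman, Pinz\'on-Caicedo and Scaduto
\cite[Proposition~3.4]{LPS}, who use it to grade the instanton contact
class. Plamenevskaya \cite{Pl} notes that Legendrian surgeries between small
lens spaces can be excluded by computing homotopy invariants, and Lidman and
Sivek \cite{LiSi} exclude certain negative reducible surgeries by playing
such invariants against the Giroux--Honda count. What we add is the
observation that a single parity settles all positive slopes at once.
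\end{rem}

Section~\ref{s:prelim} states the facts we quote, and
Section~\ref{s:proofs} contains the proofs of the two theorems.

\section{Preliminaries}\label{s:prelim}

Manifolds and 2--plane fields are oriented, and contact structures are
positive. A general reference is \cite{GS}.

\subsection*{Legendrian surgery}
For a Legendrian link $\Li\subset(S^3,\xi_{st})$, let $X^{\Li}$ be the
4--ball with a 2--handle attached along each component $L$ with framing
$\tb(L)-1$. Its intersection form is the linking matrix of the framed link.

\begin{thm}[\cite{El1,El2,Gr}; {\cite[Proposition~2.3]{Go}}]\label{t:stein}
The 4--manifold $X^{\Li}$ carries a Stein structure whose first Chern class
takes on each 2--handle the rotation number of its attaching circle. The
complex tangencies form a tight contact structure $\xi^{\Li}$ on
$Y^{\Li}=\partial X^{\Li}$. \qed
\end{thm}

Adding a zig--zag to a front (\emph{stabilization}) preserves the smooth link
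type, lowers $\tb$ by one, and changes the rotation number by $+1$ or $-1$
as we please.

\subsection*{Homotopy invariants of 2--plane fields}
Let $Y$ be a rational homology 3--sphere bounding a compact 4--manifold $X$.
Then $H^2(X,Y;\Q)\cong H^2(X;\Q)$, so the rational intersection form of $X$
is nondegenerate and every class in $H^2(X;\Z)$ has a square in $\Q$.

A 2--plane field $\xi$ on $Y$ determines a spin$^c$ structure $\t_\xi$. By
\cite[Section~4]{Go}, $\xi$ is the field of complex tangencies on the
boundary of some compact almost complex 4--manifold $(X,J)$, the canonical
spin$^c$ structure of any such $J$ restricts to $\t_\xi$, and the
\emph{Hopf invariant}
\begin{equation}\label{e:h}
h(\xi)=\tfrac14\bigl(c_1(X,J)^2-3\sigma(X)-2\chi(X)+2\bigr)\in\Q
\end{equation}
depends only on the homotopy class of $\xi$. We also need the following
classical invariant of a spin$^c$ structure.

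\begin{prop}\label{p:rho}
Let $(X,\s)$ be a compact spin$^c$ 4--manifold with boundary $(Y,\t)$. The
residue
\begin{equation}\label{e:rho}
\rho(Y,\t)=\tfrac14\bigl(c_1(\s)^2-\sigma(X)\bigr)\in\Q/2\Z
\end{equation}
depends only on $(Y,\t)$.
\end{prop}

\begin{proof}
Two choices $(X_0,\s_0)$ and $(X_1,\s_1)$ glue to a spin$^c$ structure $\s$
on the closed manifold $Z=X_0\cup_Y(-X_1)$. The rational intersection form of
$Z$ splits along $Y$, so $c_1(\s)^2=c_1(\s_0)^2-c_1(\s_1)^2$ and
$\sigma(Z)=\sigma(X_0)-\sigma(X_1)$. The class $c_1(\s)$ is characteristic
for the unimodular form on $H^2(Z;\Z)/\mathrm{Tors}$, and hence
$c_1(\s)^2\equiv\sigma(Z)\pmod 8$ by \cite[Lemma~1.2.20]{GS}.
\end{proof}

\begin{defn}
The \emph{parity} of $\xi$ is $\delta(\xi)=\rho(Y,\t_\xi)-h(\xi)\in\Q/2\Z$.
\end{defn}

The parity is unchanged by homotopies of $\xi$ and by
orientation--preserving diffeomorphisms.

\subsection*{Lens spaces}
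For coprime integers $p>q>0$, let $L(p,q)$ be $(-p/q)$--surgery on the
unknot. Since $-L(p,q)=L(p,p-q)$, every oriented lens space other than $S^3$
has this form. Expand
\[
\frac pq=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_k}}},
\qquad a_i\geq 2 .
\]
Then $L(p,q)$ is surgery on a linear chain of unknots with framings
$-a_1,\dots,-a_k$.

\begin{thm}[\cite{El3,Gi}; {\cite[Theorem~2.1]{Ho}}]\label{t:count}
Up to isotopy, $S^3$ has only one tight contact structure, and $L(p,q)$ has
at most $(a_1-1)\cdots(a_k-1)$. \qed
\end{thm}

\subsection*{Contact Ozsv\'ath--Szab\'o invariants}
This subsection is used only for Theorem~\ref{t:L}. A rational homology
3--sphere $Y$ is an \emph{$L$--space} if $\hf(Y,\t)\cong\Z$ for all $\t$.

\begin{thm}[Ozsv\'ath--Szab\'o]\label{t:hf}
Let $Y$ be a rational homology 3--sphere.
\begin{enumerate}
\item If $\xi$ is a Stein fillable contact structure on $Y$, then its
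invariant $\hat c(Y,\xi)\in\hf(-Y,\t_\xi)$ is nonzero and has degree
$-h(\xi)$ \cite{OScont}.
\item If $Y$ is an $L$--space, then $\hf(-Y,\t)$ lies in the single degree
$-d(Y,\t)$. The correction term $d(Y,\t)\in\Q$ reduces to $\rho(Y,\t)$
modulo $2\Z$ \cite[Theorem~1.2 and Section~4]{OSabs}. \qed
\end{enumerate}
\end{thm}

\section{Proofs}\label{s:proofs}

Two lemmas prepare the proof of Theorem~\ref{t:lens}. The first computes the
parity of a Legendrian surgery.

\begin{lem}\label{l:parity}
If $Y^{\Li}$ is a rational homology 3--sphere, then
$\delta(\xi^{\Li})=b_2^+(X^{\Li})$ in $\Q/2\Z$.
\end{lem}

\begin{proof}
Evaluate both \eqref{e:h} and \eqref{e:rho} on $X^{\Li}$ with its Stein
structure. The Chern classes cancel in the difference. Since
$\chi=1+b_2^++b_2^-$ and $\sigma=b_2^+-b_2^-$, we are left with
\[
\delta(\xi^{\Li})=\tfrac12(\chi+\sigma-1)=b_2^+ . \qedhere
\]
\end{proof}

For the second we use the known fact that every tight lens space is a
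Legendrian surgery on a chain of unknots \cite[Section~4.6.2]{Ho}. The
account given there invokes a gauge--theoretic theorem of Lisca and Mati\'c,
so we include an elementary deduction from the upper bound.

\begin{lem}\label{l:even}
Every tight contact structure $\xi$ on a lens space has $\delta(\xi)=0$.
\end{lem}

\begin{proof}
For $S^3$, apply Theorem~\ref{t:count} and Lemma~\ref{l:parity} with
$\Li=\emptyset$. For $L(p,q)$, take a chain of $k$ Legendrian unknots with
$\tb=-1$ and stabilize the $i$-th one $a_i-2$ times. Its rotation number
$r_i$ can be any of the $a_i-1$ values $2-a_i,\,4-a_i,\dots,a_i-2$.
Theorem~\ref{t:stein} gives $\prod(a_i-1)$ Stein structures on one
4--manifold $P$ with boundary $L(p,q)$. The intersection matrix $Q$ of $P$ is
given by
\[
(Qx)_i=x_{i-1}-a_ix_i+x_{i+1},\qquad x_0=x_{k+1}=0 .
\]
As $x^TQx\le-\sum_{i=0}^k(x_i-x_{i+1})^2$, we have $b_2^+(P)=0$. By
Lemma~\ref{l:parity}, all the resulting tight structures have parity $0$. By
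Theorem~\ref{t:count}, it remains to check that no two of them are isotopic.

Suppose that rotation vectors $r,r'$ give the same spin$^c$ structure on
$\partial P$. The corresponding spin$^c$ structures on $P$ differ by
$\frac12(r-r')\in H^2(P;\Z)=\Z^k$, and this class restricts to zero in
$H^2(\partial P;\Z)=\Z^k/Q\Z^k$. So $\frac12(r-r')=Qx$ for some $x\in\Z^k$,
and $|(Qx)_i|\le a_i-2$ for all $i$. If $x\ne0$, let $i$ be the first index at
which $|x_i|$ attains its maximum $m\geq1$. Then
\[
|(Qx)_i|\ \geq\ a_im-(m-1)-m\ =\ (a_i-2)m+1\ >\ a_i-2,
\]
which is impossible. Hence $r=r'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lens}]
Suppose that $\tb(L)>n$. After stabilizing we may assume that $\tb(L)=n+1$.
Then $\xi^L$ is a tight contact structure on $Y^L=S^3_n(K)$, and $X^L$ has
intersection form $\langle n\rangle$ with $n>0$. By Lemma~\ref{l:parity},
$\delta(\xi^L)=1$. This contradicts Lemma~\ref{l:even}.
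\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:L}]
If $\tb(L)>n$, the same construction gives a Stein fillable contact structure
$\xi$ with $\delta(\xi)=1$ on the $L$--space $Y=S^3_n(K)$. By
Theorem~\ref{t:hf}(1), the group $\hf(-Y,\t_\xi)$ is nonzero in degree
$-h(\xi)$. By Theorem~\ref{t:hf}(2),
\[
h(\xi)=d(Y,\t_\xi)\equiv\rho(Y,\t_\xi)\pmod{2\Z}.
\]
Thus $\delta(\xi)=0$, a contradiction.
\end{proof}

\begin{rem}
Holomorphic curves enter the proof of Theorem~\ref{t:lens} only through the
tightness assertion in Theorem~\ref{t:stein}. They can be avoided there too:
$\xi_{st}$ is tight by Bennequin \cite{Be}, Legendrian surgery preserves
tightness by Wand \cite{Wa}, and both proofs are 3--dimensional.
\end{rem}

\end{document}
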